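\documentclass[twocolumn,pra,aps]{revtex4-1}

\usepackage{amsfonts}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{braket}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cV}{{\cal V}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Simple criteria for local distinguishability of generalized Bell states in composite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local distinguishability of $d$ generalized Bell states (GBSs) in $\mathbb{C}^d\otimes\mathbb{C}^d$ is studied for composite $d$. For prime $d$, Hashimoto, Horibe, and Hayashi proved that it is decided by an arithmetic condition called F equivalence. We first show that, for every product $d$ of two distinct primes, F equivalence is necessary and sufficient for distinguishability with one-way classical communication. When $d$ is the square of a prime, the criterion holds after two explicit families are added. We then construct, for every composite $d>4$, a set of $d$ GBSs that can be distinguished only with two-way communication. Finally, for $d=6$ we obtain a necessary and sufficient condition valid for any number of rounds.
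\end{abstract}

\maketitle

\section{Introduction}
\label{sec_introduction}
Orthogonal states of a bipartite system can always be told apart by a global measurement, but not always by local operations and classical communication (LOCC). LOCC suffices for two pure states \cite{walgate2000}, whereas it fails for more than $d$ maximally entangled states (MESs) in $\mathbb{C}^d\otimes\mathbb{C}^d$ \cite{ghosh2004,nathanson2005}. Sets of exactly $d$ MESs are thus the largest for which the question is nontrivial. The pattern of communication matters as well, since some sets of MESs require two-way LOCC \cite{nathanson2013,tian2016b,lim2026}.

For generalized Bell states (GBSs) one can hope for an answer in terms of the integers that label the states. Building on work of Fan \cite{fan2004} and of Yu and Oh \cite{yu2015}, Hashimoto, Horibe, and Hayashi \cite{hashimoto2021} proved that $d$ GBSs in prime dimension $d$ are LOCC distinguishable exactly when they are F equivalent, a condition recalled below. They reported numerical evidence that the same condition governs one-way LOCC for $d=6$, and asked what happens for other products of coprime factors. The case $d=4$ is completely solved \cite{tian2016,singal2017,yuan2022}. Li, Shi, and Wang \cite{li2022} gave sufficient conditions in all dimensions in terms of maximal commutative sets, and Wang {\it et al.} \cite{wang2025} settled one-way discrimination of four GBSs in dimension six. To our knowledge, however, no necessary and sufficient arithmetic condition for $d$ GBSs has been proved for any composite $d>4$, even for one-way LOCC.

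In this paper we give such conditions. After an averaging argument in Sec.~\ref{sec_weight}, we decide one-way distinguishability in every dimension that is a product of two primes, treating $d=pq$ in Sec.~\ref{sec_pq} and $d=p^2$ in Sec.~\ref{sec_pp}. In Sec.~\ref{sec_twoway} we show that two-way LOCC is strictly stronger than one-way LOCC for $d$ GBSs in every composite dimension $d>4$. In Sec.~\ref{sec_six} we decide distinguishability by general LOCC for $d=6$. The cases that remain open are discussed in Sec.~\ref{sec_discussion}.

\section{Generalized Bell states}
\label{sec_GBS}
A unitary operator $W$ on $\mathbb{C}^d$ labels the MES $\ket{W}=d^{-1/2}\sum_a W\ket{a}\otimes\ket{a}$. In this notation $(A\otimes B^T)\ket{W}=\ket{AWB}$ and $\braket{W|W'}=\tr(W^\dagger W')/d$. Put $\omega_k=e^{2\pi i/k}$ and $\omega=\omega_d$, and let $X\ket{a}=\ket{a+1}$ and $Z\ket{a}=\omega^a\ket{a}$ for $a\in\mathbb{Z}_d$. The GBSs are the states $\ket{W_x}$ with
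\begin{align}
 W_x=X^mZ^n,\quad x=(m,n)\in G=\mathbb{Z}_d^2 .
\end{align}
The $W_x$ form an orthogonal basis of operators, and $W_xW_y$ equals $W_{x+y}$ up to a phase. For $y=(m',n')$ we have
\begin{align}
 W_xW_yW_x^\dagger=\omega^{[x,y]}W_y,\quad [x,y]=nm'-mn'.
 \label{eq_comm}
\end{align}
For a subgroup $H$ we write $H^\perp$ for the set of $x$ with $[x,y]=0$ for all $y\in H$. The cyclic group generated by $x$ is denoted by $\langle x\rangle$.

Throughout, $S=\{s_i=(m_i,n_i)\}_{i=1}^d$ is a set of $d$ GBSs and $W_i=W_{s_i}$. We associate with it the sets
\begin{align}
 \Delta S&=\{s_i-s_j : i\ne j\},\\
 \cZ&=\{\xi : \kappa(\xi)=0\},\quad \kappa(\xi)=\sum_{i=1}^d\omega^{[s_i,\xi]}.
\end{align}
If $u$ is a unit of $\mathbb{Z}_d$, then $\kappa(u\xi)$ is a Galois conjugate of $\kappa(\xi)$. Hence $\cZ$ contains either all generators of a cyclic subgroup or none of them.

We use two known results. First, $S$ is one-way LOCC distinguishable if and only if there is a vector $\ket{\phi}$ such that the $W_i\ket{\phi}$ are orthonormal \cite{ghosh2004,bandyopadhyay2011,nathanson2013}. We call such a vector a window for $S$. The direction of communication is immaterial, because exchanging the parties only replaces a window by its complex conjugate.

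Second, translations of $G$ and linear maps of determinant one are realized by local unitaries \cite{hashimoto2021}. The set $S$ is F equivalent if
\begin{align}
 \alpha m_i+\beta n_i\quad(i=1,\ldots,d) \label{eq_F}
\end{align}
are distinct modulo $d$ for some integers $\alpha,\beta$, and it is then one-way LOCC distinguishable \cite{fan2004,hashimoto2021}. By Fourier inversion on $\mathbb{Z}_d$, F equivalence means that $\cZ$ contains all nonzero elements of some cyclic subgroup of order $d$.

\section{Weight function of a window}
\label{sec_weight}
In prime dimension a single element of $\cZ$ implies F equivalence. In composite dimension we need several elements that fit together, and we obtain them by averaging. The method is adapted from the study of weak tilings by Kiss, Matolcsi, Matolcsi, and Somlai \cite{kiss2022}.

Let $\ket{\phi}$ be a window, $\rho=\ket{\phi}\bra{\phi}$, and $g(x)=|\tr\rho W_x|^2$. Inserting $\rho=d^{-1}\sum_x(\tr\rho W_x^\dagger)W_x$ in $g(y)=\tr(\rho W_y\rho W_y^\dagger)$ gives
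\begin{align}
 g(y)=\frac1d\sum_{x\in G}g(x)\,\omega^{[y,x]}. \label{eq_selfdual}
\end{align}
The same expansion, inserted in $\sum_iW_i\rho W_i^\dagger=\id$, gives
\begin{align}
 g(\xi)\kappa(\xi)=0\quad(\xi\ne0), \label{eq_support}
\end{align}
as in Ref.~\cite{hashimoto2021}.

Now let $w(x)$ be the average of $g(ux)$ over the units $u$ of $\mathbb{Z}_d$. The transform in Eq.~(\ref{eq_selfdual}) sends $g(ux)$ to $g(u^{-1}y)$, so $w$ also satisfies Eq.~(\ref{eq_selfdual}). It satisfies Eq.~(\ref{eq_support}) because $\cZ$ is invariant under units. Combining the two equations, we find
\begin{align}
 \sum_{i=1}^d w(y-s_i)=\frac1d\sum_x w(x)\,\omega^{[y,x]}\,\overline{\kappa(x)}=1 .
\end{align}
For $y=s_j$ the term $i=j$ already equals one, so $w$ vanishes on $\Delta S$. Summing Eq.~(\ref{eq_selfdual}) over a subgroup as well, we obtain the following lemma.

\begin{lemma}
\label{lem_weight}
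If $S$ has a window, then $w\ge0$, $w(0)=1$, and $w$ is constant on the generators of each cyclic subgroup. If $\xi\ne0$ and $w(\xi)>0$, then $\xi\in\cZ$ and $\xi\notin\Delta S$. For every subgroup $H$,
\begin{align}
 \sum_{x\in H}w(x)=\frac{|H|}{d}\sum_{x\in H^\perp}w(x). \label{eq_poisson}
\end{align}
\end{lemma}

For a cyclic subgroup $K$ we write $w(K)$ for the value of $w$ on its generators, and $K\in\cZ$ if these generators belong to $\cZ$.

\section{Necessary and sufficient condition for one-way distinguishability in the case of $d=pq$}
\label{sec_pq}
Let $p$ and $q$ be distinct primes. The Chinese remainder theorem gives $G=G_p\oplus G_q$ with $G_p\cong\mathbb{Z}_p^2$ and $G_q\cong\mathbb{Z}_q^2$. Correspondingly $\mathbb{C}^d=\mathbb{C}^p\otimes\mathbb{C}^q$, and $G_p$ and $G_q$ label the generalized Pauli operators of the two factors. We use $L$ for the $p+1$ subgroups of order $p$ and $M$ for the $q+1$ subgroups of order $q$, and call them directions. The cyclic subgroups of order $d$ are the sums $L+M$. Thus $S$ is F equivalent if and only if $L$, $M$, and $L+M$ all belong to $\cZ$ for some $L$ and $M$.

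Assume that $S$ has a window, and put $\sigma_p=\sum_Lw(L)$ and $\sigma_q=\sum_Mw(M)$. Since $L^\perp=L+G_q$, Eq.~(\ref{eq_poisson}) with $H=L$ reads
\begin{align}
 &q\,[1+(p-1)w(L)]=1+(p-1)w(L)\nonumber\\
 &\qquad+(q-1)\sigma_q+(p-1)(q-1)\sum_Mw(L+M).
\end{align}
This equation and its counterpart for $H=M$ simplify to
\begin{align}
 \sum_Mw(L+M)&=w(L)+\frac{1-\sigma_q}{p-1}, \label{eq_row}\\
 \sum_Lw(L+M)&=w(M)+\frac{1-\sigma_p}{q-1}. \label{eq_column}
\end{align}
If $\rho_p$ is the reduced state of the window on $\mathbb{C}^p$, then
\begin{align}
 1+(p-1)\sigma_p=\sum_{x\in G_p}g(x)=p\tr\rho_p^2,
\end{align}
and likewise for $q$. Hence $\sigma_p=\sigma_q=1$ if the window is a product vector, and $\sigma_p,\sigma_q<1$ if it is entangled.

In the product case, choose $L$ with $w(L)>0$. By Eq.~(\ref{eq_row}) there is an $M$ with $w(L+M)>0$, and by Eq.~(\ref{eq_column}) $w(M)>0$. Lemma~\ref{lem_weight} shows that $S$ is F equivalent.

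In the entangled case, both right-hand sides are always positive. Therefore every $L$ has an $M$ with $L+M\in\cZ$, and every $M$ has such an $L$. We exploit this by counting modulo $p$ and $q$, a technique familiar from work on spectral sets \cite{fallon2021}. The following lemma is a special case of de Bruijn's description of vanishing sums of roots of unity \cite{debruijn1953}. A proof is included at the end of the section.

\begin{lemma}
\label{lem_counts}
Label the cosets of $L+M$ by $a\in G_p/L$ and $b\in G_q/M$, and let $N(a,b)$ be the number of points of $S$ in each. If $L+M\in\cZ$, then $N$ depends on $a$ only or on $b$ only.
\end{lemma}

In the first alternative $\sum_aN(a,b)=p$, and in the second this sum has $p$ equal terms. Since every $M$ occurs, the number of points of $S$ whose $G_q$ component lies on a given line of the plane $G_q$ is always a multiple of $p$. Let $\mu(y)$ be the number of points whose $G_q$ component is $y$. Adding the counts for the $q+1$ lines through $y$ gives $q\mu(y)+pq$, so $p$ divides $\mu(y)$. Hence at most $q$ different $G_q$ components occur in $S$. In the same way, at most $p$ different $G_p$ components occur. As $|S|=pq$, we conclude that
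\begin{align}
 S=S_p\times S_q,\quad |S_p|=p,\quad |S_q|=q.
\end{align}

It follows that $\kappa(\xi+\eta)=\kappa_p(\xi)\kappa_q(\eta)$ for $\xi\in G_p$ and $\eta\in G_q$, where the factors are the character sums of $S_p$ and $S_q$. Suppose that $\kappa_p$ has no zero. Since every $M$ has an $L$ with $L+M\in\cZ$, the function $\kappa_q$ then vanishes at every $\eta\ne0$. This means $S_q=G_q$, which is false. So $\kappa_p$ vanishes on the generators of some $L$, and by symmetry $\kappa_q$ vanishes on those of some $M$. Then $L$, $M$, and $L+M$ belong to $\cZ$. This proves our first theorem.

\begin{theorem}
\label{thm_pq}
Let $d$ be a product of two distinct primes. A set of $d$ GBSs in $\mathbb{C}^d\otimes\mathbb{C}^d$ is one-way LOCC distinguishable if and only if it is F equivalent, that is, the numbers $\alpha m_i+\beta n_i$ are distinct modulo $d$ for some integers $\alpha,\beta$.
\end{theorem}

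It remains to prove Lemma~\ref{lem_counts}. The hypothesis says that $N$ has no Fourier component that is nontrivial in both $a$ and $b$. Hence $N(a,b)=f(a)+h(b)$. Normalizing $\min f=0$ makes $f$ and $h$ nonnegative integers. They satisfy $q\sum f+p\sum h=pq$, so $p$ divides $\sum f$ and $q$ divides $\sum h$. One of the two sums must therefore be zero.

\section{Necessary and sufficient condition for one-way distinguishability in the case of $d=p^2$}
\label{sec_pp}
For $d=p^2$, two kinds of sets have windows whether or not they are F equivalent. If the points of $S$ are distinct modulo $p$, a common eigenvector of $X^p$ and $Z^p$ is a window \cite{li2022}. If
\begin{align}
 S=\{(pa,\,z_a+pb) : 0\le a,b\le p-1\} \label{eq_family}
\end{align}
with arbitrary integers $z_a$, then $p^{-1/2}\sum_{c=0}^{p-1}\ket{c}$ is a window. Indeed, different $a$ give disjoint supports, and for fixed $a$ different $b$ give orthogonal phases. The case $z_a=0$ appears in Ref.~\cite{hashimoto2021}. We now show that there are no other possibilities.

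The group $G$ has $p+1$ subgroups $C$ of order $p$, whose union is $pG$. Each $C$ lies in $p$ cyclic subgroups $\Lambda$ of order $p^2$, and $C^\perp$ consists of $pG$ together with the generators of these $\Lambda$. Assume that $S$ has a window, and put $\sigma=\sum_Cw(C)$. Equation~(\ref{eq_poisson}) with $H=C$ becomes
\begin{align}
 w(C)-\sum_{\Lambda\supset C}w(\Lambda)=\frac{\sigma-1}{p}. \label{eq_tree}
\end{align}
If $\sigma>1$, every $C$ belongs to $\cZ$. Then $S$ is equidistributed over the cosets of $(pG)^\perp=pG$, so its points are distinct modulo $p$. If $0<\sigma\le1$, choose $C$ with $w(C)>0$. Some $\Lambda\supset C$ has $w(\Lambda)>0$, so $S$ is F equivalent.

We are left with $\sigma=0$. Now every $C$ lies in some $\Lambda=\langle v\rangle$ with $w(\Lambda)>0$, and we fix one such $v$ for each $C$. Call the level sets of $[s,v]$ on $S$ the fibers of $v$. They have two properties.

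First, $\kappa(v)=0$. The minimal polynomial of $\omega$ is $\sum_{k=0}^{p-1}x^{pk}$, so the size of the fiber $[s,v]=t$ depends only on $t$ modulo $p$.

Second, two points in one fiber differ by an element of $\Lambda^\perp=\Lambda$. By Lemma~\ref{lem_weight} this element is not a generator, so it lies in $C$. Each fiber is thus contained in a coset of $C$. In particular it has at most $p$ points, and they are congruent modulo $p$.

Reduce $S$ modulo $p$, and let $N(y)$ be the number of points over $y\in\mathbb{Z}_p^2$. The vectors $v$ reduce to all $p+1$ directions of this plane, so each line $\ell$ is given by $[y,v]\equiv t\pmod p$ for one of them. The points over $\ell$ form $p$ fibers of a common size $\nu_\ell$, and the $\nu_\ell$ of each parallel class add up to $p$. Counting the points over the lines through $y$ gives $p\sum_{\ell\ni y}\nu_\ell=pN(y)+p^2$, that is,
\begin{align}
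 N(y)=\sum_{\ell\ni y}\nu_\ell-p. \label{eq_radon}
\end{align}
If $\nu_\ell=1$ throughout some parallel class, then $[s,v]$ is injective on $S$, and $S$ is F equivalent. Otherwise every class contains a line on which $N$ vanishes, and the following lemma applies. We prove it at the end of the section.

\begin{lemma}
\label{lem_poly}
Let integers $\nu_\ell$ be assigned to the lines of $\mathbb{Z}_p^2$, with sum $p$ over each parallel class. If the function $N$ in Eq.~(\ref{eq_radon}) vanishes on $p+1$ distinct lines, then $p$ divides every $N(y)$.
\end{lemma}

If only one $y$ is occupied, then $S$ is a coset of $pG$, which is a translate of a set (\ref{eq_family}). Otherwise take a line $\ell$ through two occupied points, one of which is $y$. Each of the $p$ fibers over $\ell$ lies over a single point, so $N(y)=k\nu_\ell$ with $0<k<p$. By Lemma~\ref{lem_poly}, $p$ divides $\nu_\ell$, and hence $\nu_\ell=p$. These $p$ fibers are full cosets of $C$, and they exhaust $S$. A linear map of determinant one that turns $[s,v]$ into the first coordinate, followed by a translation, brings $S$ to the form (\ref{eq_family}).

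Stated without a choice of coordinates, the result is as follows.

\begin{theorem}
\label{thm_pp}
Let $d=p^2$ with $p$ prime. A set of $d$ GBSs in $\mathbb{C}^d\otimes\mathbb{C}^d$ is one-way LOCC distinguishable if and only if one of the following holds.
\begin{enumerate}
\item It is F equivalent.
\item The pairs $(m_i,n_i)$ are distinct modulo $p$.
\item For some $\alpha,\beta$ not both divisible by $p$, the numbers $\alpha m_i+\beta n_i$ take exactly $p$ values modulo $d$, these values are congruent modulo $p$, and pairs $(m_i,n_i)$ with the same value are congruent modulo $p$.
\end{enumerate}
\end{theorem}

For $p\ge3$ the third family goes beyond the criterion of Ref.~\cite{li2022}, which requires $\Delta S$ to avoid a maximal commutative subgroup or to lie inside one. Take $z_0=z_1=0$ and $z_2=1$ in Eq.~(\ref{eq_family}). Then $\Delta S$ meets every subgroup of order $p$, and it contains the noncommuting elements $(p,0)$ and $(p,1)$.

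We finish with the proof of Lemma~\ref{lem_poly}. A function $\mathbb{Z}_p\to\mathbb{Z}_p$ is a polynomial of degree at most $p-1$, and the sum of its values is minus the coefficient of $t^{p-1}$. Each parallel class therefore contributes to $N$ modulo $p$ a polynomial of degree at most $p-2$ in a linear function of $y$. So $N$ modulo $p$ is a polynomial of total degree at most $p-2$. If it vanishes at the $p$ points of a line, it is divisible by the equation of that line. Having $p+1$ such factors, it must be zero.

\section{Two-way communication in composite dimension}
\label{sec_twoway}
In prime dimension, one-way and two-way LOCC distinguish the same sets of $d$ GBSs \cite{hashimoto2021}. In composite dimension the parties can learn part of the label first and adapt the rest of the measurement to it. We show that this is a real advantage.

Every composite $d>4$ can be written as $d=d_1d_2$ with $d_1\ge2$ and $d_2\ge3$. Consider the set of $d$ GBSs
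\begin{align}
 S={}&\{(m,0) : d_1\nmid m\}\cup\{(d_1,0)\}\nonumber\\
 &\cup\{(0,n) : 1\le n\le d_2-1\}. \label{eq_example}
\end{align}
Recall that $\ket{W_{(m,n)}}\propto\sum_a\omega^{na}\ket{a+m}\ket{a}$. Alice measures the residue of her basis label modulo $d_1$ and announces it. Bob does the same, obtains a residue $c$, and thereby learns $m$ modulo $d_1$.

If $d_1\nmid m$, measurements in the standard basis determine $m$ and hence the state. If $m=d_1m'$, the remaining state is proportional to
\begin{align}
 \sum_{k=0}^{d_2-1}\omega_{d_2}^{nk}\ket{c+d_1(k+m')}\ket{c+d_1k},
\end{align}
which is the GBS $(m',n)$ in dimension $d_2$. The candidates $(1,0),(0,1),\ldots,(0,d_2-1)$ have distinct $n$, so measurements in the Fourier basis separate them. In both cases Bob measures and reports, and Alice finishes.

On the other hand, $S$ has no window. Direct summation gives
\begin{align}
 \kappa(0,b)&=\omega_{d_2}^{-b}+d_2-1\quad\text{if }d_2\nmid b,\\
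 \kappa(d_1,b)&=\begin{cases}\omega_{d_2}^{-b}-1&\text{if }d_2\nmid b,\\ d\,\delta_{b,0}-d_2&\text{if }d_2\mid b,\end{cases}
\end{align}
and none of these numbers is zero. Let $\phi_a$ be the components of a window. By Eq.~(\ref{eq_support}), $\braket{\phi|Z^b|\phi}=0$ unless $d_2\mid b$, so $|\phi_{a+d_1}|=|\phi_a|$ for all $a$. Also $\braket{\phi|X^{d_1}Z^b|\phi}=0$ for all $b$, so $\overline{\phi_{a+d_1}}\phi_a=0$ for all $a$. Together these force $\phi=0$. We have shown the following.

\begin{theorem}
\label{thm_twoway}
For every composite $d>4$, the set (\ref{eq_example}) of $d$ GBSs is distinguishable by LOCC with two messages, but not by one-way LOCC in either direction.
\end{theorem}

For $d=4$ the set $\{(0,0),(0,2),(2,0),(2,2)\}$ is distinguishable without being F equivalent \cite{hashimoto2021}. Consequently, F equivalence characterizes LOCC distinguishability of $d$ GBSs if and only if $d$ is prime.

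\section{Necessary and sufficient condition for local distinguishability in the case of $d=6$}
\label{sec_six}
We now allow any finite number of rounds. Put $\cT=\cZ\setminus\Delta S$. The lemma of Yu and Oh \cite{yu2015} states that $S$ is not LOCC distinguishable if $\cT$ is empty. We will show that, for $d=6$, distinguishability is equivalent to the presence of an element of prime order in $\cT$.

Suppose that $\xi\in\cT$ has order $r$, where $\{r,r'\}=\{2,3\}$. Each GBS is a product of a GBS in dimension $r$ and one in dimension $r'$. By measuring $W_\xi$ and its complex conjugate on the first factor, the parties learn $[s,\xi]$. Since $\xi\in\cZ$, this leaves $r'$ candidates. Since $\pm\xi\notin\Delta S$, their second factors are distinct. These $r'$ points determine at most $r'(r'-1)/2$ of the $r'+1$ directions in $\mathbb{Z}_{r'}^2$. They are therefore F equivalent, and the parties can finish.

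For the converse we need some identities that hold for any $d$. An LOCC protocol is a tree whose nodes are nonzero operators $A\otimes B^T$ with $A,B\ge0$. The root is $\id\otimes\id$. Each node that is not a leaf is the sum of its children, which differ from it only in the factor of the party who measures. Each leaf announces a label $i$. If the protocol is perfect, then
\begin{align}
 \sum_{\rm leaves}\tr(W_i^\dagger AW_iB)=d^2=\sum_{\rm leaves}\tr A\tr B .
\end{align}
Term by term, the left-hand side is at most the right-hand side; this is the comparison behind the bound of $d$ states \cite{nathanson2005}. Equality and the absence of errors force every leaf to have the form
\begin{gather}
 A\propto W_i\ket{\phi}\bra{\phi}W_i^\dagger,\quad B\propto\ket{\phi}\bra{\phi},\nonumber\\
 \braket{\phi|W_j^\dagger W_i|\phi}=0\quad(j\ne i), \label{eq_leaf}
\end{gather}
with a unit vector $\ket{\phi}$ depending on the leaf. Writing $A_j=W_j^\dagger AW_j$, we find for every leaf
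\begin{gather}
 A_jB=BA_j, \label{eq_N1}\\
 \sum_jA_jB=(\tr A)B, \label{eq_N2}\\
 \tr(W_j^\dagger AW_kB)=0\quad(j\ne k). \label{eq_N3}
\end{gather}
These equations are linear in $A\otimes B^T$, so they hold at every node. They also hold with $A$ and $B$ exchanged and $S$ replaced by $-S$. Related conditions on the first measurement were used in Refs.~\cite{yu2015,singal2017}.

From now on let $d=6$. Assume that a perfect protocol exists and that all elements of $\cT$ have order six. We derive a contradiction.

Write $s_i=(P_i,y_i)\in G_2\oplus G_3$, with directions $L\subset G_2$ and $M\subset G_3$ as in Sec.~\ref{sec_pq}. For a direction $K$, the intersections of $S$ with the cosets of $K^\perp$ are called $K$-layers; there are two for $K=L$ and three for $K=M$. Two points whose difference lies in $K$ form a $K$-pair. Thus the points of an $L$-pair have equal $y$, and those of an $M$-pair have equal $P$.

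Call $K=\langle\eta\rangle$ frozen if $\braket{\phi|W_\eta|\phi}=0$ for all leaves. Since the leaves add up to the identity, $\sum\tr(AW_\eta)\tr(BW_\eta^\dagger)=0$, that is,
\begin{align}
 \sum_{\rm leaves}\omega^{-[s_i,\eta]}\tr A\tr B\,|\braket{\phi|W_\eta|\phi}|^2=0 .
\end{align}
As $\eta$ has order two or three, all $K$-layers must carry the same total weight in this sum. By Eq.~(\ref{eq_leaf}), a member of a $K$-pair carries no weight. So $K$ is frozen if some $K$-layer is empty or consists of members of $K$-pairs.

Each point of $S$ is announced by some leaf. The qutrit reduced state of its vector $\ket{\phi}$ has rank at most two, so it is not maximally mixed. We conclude:
\begin{itemize}
\item[($*$)] For every point of $S$ there is a direction $M$ that is not frozen and for which the point belongs to no $M$-pair.
\end{itemize}

Next let $\xi\in\cT$ and $\langle\xi\rangle=L+M$. Call the intersections of $S$ with the cosets of $L+M$ cells. Since $\pm\xi\notin\Delta S$, any two points in a cell form an $L$-pair or an $M$-pair. In particular, a cell with three points contains no $L$-pair. Moreover, if $L$ or $M$ belongs to $\cZ$, a corresponding pair must exist, because $\cT$ has no element of prime order. In Lemma~\ref{lem_counts} this excludes constant $N$ and the values $(3,0,0)$ as a function of $b$. Two types remain.

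{\it Type 1.} One $L$-layer is empty. Each $M$-layer is a cell of two points, and at least one of them is an $M$-pair. Both $L$ and $M$ are frozen.

{\it Type 2.} The $M$-layers have sizes $4$, $2$, and $0$, and each is divided evenly between the $L$-layers. At least one of the two cells in the large layer is an $L$-pair. The direction $M$ is frozen.

We will use the following lemma, whose proof closes this section.

\begin{lemma}
\label{lem_indep}
Under the above assumptions, the functions $\chi_\xi(s)=\omega^{[s,\xi]}$ with $\xi\in\cT$ are linearly independent on $S$.
\end{lemma}

Let $\cV$ be the span of $\id$ and the $W_\xi$ with $\xi\in\cT$. We claim that $A,B\in\cV$ at every node. This is true at the root. By induction and the symmetry between the parties, it suffices to show that $B\in\cV$ implies $A\in\cV$.

If $B\propto\id$, Eq.~(\ref{eq_N2}) confines the expansion of $A$ in the basis $W_x$ to $\cZ\cup\{0\}$, and Eq.~(\ref{eq_N3}) removes $\Delta S$. Hence $A\in\cV$.

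Otherwise $B=b_0\id+\sum_{\eta\in\cT}b_\eta W_\eta$ with some $b_\xi\ne0$. By Eq.~(\ref{eq_N1}), $A$ commutes with all the operators
\begin{align}
 W_jBW_j^\dagger=b_0\id+\sum_{\eta\in\cT}b_\eta\chi_\eta(s_j)W_\eta .
\end{align}
The $\chi_\eta$ are independent by Lemma~\ref{lem_indep}, and they are orthogonal to the constant function. So $W_\xi$ is a linear combination of these operators. Thus $A$ commutes with $W_\xi$, and its expansion is confined to $\langle\xi\rangle=L+M$.

A frozen direction does not contribute to $A$, because the node is a sum of leaves. This gives $A\in\cV$ for type 1. For type 2 we must still remove $W_\lambda$, where $\lambda$ generates $L$. Applying Eq.~(\ref{eq_N3}) to an $L$-pair gives $\tr(A_jW_\lambda B)=0$. Multiplication by $W_\lambda$ turns $\id$ and $W_{\pm\xi}$ into operators with labels of prime order, which do not occur in $B$. The trace is therefore a nonzero multiple of the coefficient of $W_\lambda$ in $A$, and this coefficient vanishes. The claim follows.

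The partial trace over the qubit of any element of $\cV$ is a multiple of the qutrit identity. Hence $\cV$ contains no operator of rank one, which contradicts Eq.~(\ref{eq_leaf}). Expressing the condition on $\cT$ in terms of the labels, we reach the following criterion.

\begin{theorem}
\label{thm_six}
Six GBSs in $\mathbb{C}^6\otimes\mathbb{C}^6$ are LOCC distinguishable if and only if, for $(r,r')=(2,3)$ or $(3,2)$, there are integers $\alpha,\beta$ such that
\begin{enumerate}
\item $\alpha m_i+\beta n_i$ takes each value modulo $r$ exactly $r'$ times, and
\item pairs $(m_i,n_i)$ with the same value are distinct modulo $r'$.
\end{enumerate}
In that case two messages suffice.
\end{theorem}

For example, the set
\begin{align*}
 \{(0,2),(0,4),(4,2),(4,4),(2,3),(2,5)\}
\end{align*}
fails this test and is not LOCC distinguishable. The lemma of Yu and Oh does not detect it, since $(0,1)\in\cT$.

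We turn to the proof of Lemma~\ref{lem_indep}. For one subgroup $\langle\xi\rangle=L+M$, a combination $F=c\chi_\xi+c'\chi_{-\xi}$ has the form
\begin{align}
 F=(-1)^a\left(c\,\omega_3^{b}+c'\omega_3^{-b}\right), \label{eq_Fform}
\end{align}
where $a$ and $b$ number the $L$-layers and the $M$-layers. Unless $c=c'=0$, it vanishes for at most one $b$. At least two $M$-layers are occupied, so the lemma holds if $\cT\subset\{\pm\xi\}$. Suppose therefore that $\cT$ contains generators of two different subgroups $L+M$ and $L'+M'$.

Note first that the $P_i$ are not all equal, and that the $y_i$ take at least three values. Otherwise every direction in $G_3$ would be frozen, contrary to ($*$).

{\it (a) Type 1 does not occur.} Let $L+M$ be of type 1. The $P_i$ then take both values in one coset of $L$. For any other direction in $G_2$, both layers are occupied and there is no pair. Hence $L'=L$, $M'\ne M$, and $L+M'$ is also of type 1. Regard the cosets of $M$ and $M'$ as the rows and columns of $G_3$. Each row and each column carries two points, with equal $y$ or equal $P$.

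If no $y$ is repeated, the rows and columns link the six points in a single cycle. Then all $P_i$ are equal, which is excluded. So we may assume that two points lie over $y=0$. The other four lie in the complementary $2\times2$ block. They are not repeated, since otherwise there would be no $M$-pair. They thus fill the block and have a common value $P$. Now $(P,0)$ is a point of $S$, and it belongs to a pair for each of the two diagonal directions. Since $M$ and $M'$ are frozen, this contradicts ($*$).

All subgroups are therefore of type 2. After a translation, let $s_1,s_2$ be an $L$-pair over $y=0$, and let $s_3,s_4$ be the other cell of the large $M$-layer. Let $s_5$ be the remaining point in the $L$-layer of $s_1$. Then $y_3,y_4\in M$, $y_5\notin M$, and $y_6\in y_5+M$.

{\it (b) $L'\ne L$.} Suppose that $L'=L$, so that $M'\ne M$. Then $y_5\notin M'$. Two of $s_3,s_4,s_6$ form a cell over $M'$, and the third lies over $y_5+M'$. If the two are $s_3,s_4$, then $y_3=y_4=0$ and $y_6=y_5$, which is excluded.

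We may thus assume that they are $s_3,s_6$. Then $y_3=0$ and $y_5=y_4+y_6$, with nonzero $y_4\in M$ and $y_6\in M'$. The two cells containing $s_3$ give $P_4=P_3=P_6$. The direction $\langle y_4-y_6\rangle$ has the layer $\{s_4,s_6\}$, which is a pair, so it is frozen. So are $M$ and $M'$. One of $s_1,s_2$ forms a pair with $s_5$ in the remaining direction $\langle y_5\rangle$. This again contradicts ($*$).

Different subgroups thus have different directions in $G_2$, and these directions belong to $\cZ$. There cannot be three of them, since the six $P_i$ would then be equidistributed over the four elements of $G_2$. So there are exactly two subgroups.

{\it (c) There is no linear relation.} Suppose that $F+F'=0$ on $S$, with $F$ and $F'$ nonzero combinations (\ref{eq_Fform}) for the two subgroups. On an $L$-pair, $F$ takes equal values and $F'$ takes opposite values. Hence $F$ vanishes there, and its zero set in $S$ is exactly the large $M$-layer. The same holds for $F'$ and $M'$. The $M$-layers therefore coincide with the $M'$-layers. If $M\ne M'$, the $y_i$ would take only two values, so $M=M'$.

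The $L'$-pair joins the two cells of the large layer; say it is $\{s_1,s_3\}$. Then $\{s_2,s_4\}$ is a cell for $L'+M$ with $P_2\ne P_4$, so it is an $L'$-pair too. Thus $s_1,\ldots,s_4$ are the four points over $y=0$, while $y_5\ne y_6$ and $P_5\ne P_6$. The three directions $M$, $\langle y_5\rangle$, and $\langle y_6\rangle$ are distinct, and each has an empty layer. They are therefore frozen.

Choose $P\notin\{P_5,P_6\}$ and a leaf for the point $(P,0)$. By Eq.~(\ref{eq_leaf}) for the other three points over $y=0$, the qubit reduced state of $\ket{\phi}$ is maximally mixed. The qutrit reduced state is diagonal in the eigenbasis $\ket{e_k}$ of the fourth direction. With a suitable numbering,
\begin{align}
 \ket{\phi}=\frac{1}{\sqrt2}\left(\ket{u_0}\ket{e_0}+\ket{u_1}\ket{e_1}\right),
\end{align}
where $\ket{u_0},\ket{u_1}$ are orthonormal. Up to phases, $W_{y_5}$ permutes the three $\ket{e_k}$ cyclically, so it maps exactly one of $\ket{e_0},\ket{e_1}$ to the other. Equation~(\ref{eq_leaf}) for $s_5$ then says that the Pauli operator labeled by $P_5-P$ is diagonal in the basis $\ket{u_0},\ket{u_1}$. The same holds for $P_6-P$. These two operators anticommute, which is a contradiction. Lemma~\ref{lem_indep} is proved.

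\section{Discussion and concluding remarks}
\label{sec_discussion}
Theorems~\ref{thm_pq} and \ref{thm_pp} decide one-way distinguishability of $d$ GBSs by integer arithmetic whenever $d$ is a product of two primes. Theorem~\ref{thm_pq} proves the numerical observation of Ref.~\cite{hashimoto2021} for $d=6$ and extends it to all $d=pq$. Theorem~\ref{thm_twoway} shows that the restriction to one-way LOCC cannot be dropped for $d>4$, and Theorem~\ref{thm_six} gives the unrestricted criterion in the smallest such dimension.

The vectors $W_i\ket{\phi}$ of a window form a Gabor orthonormal basis of $\mathbb{C}^d$. Theorems~\ref{thm_pq} and \ref{thm_pp} therefore also classify the time-frequency sets of such bases. Related questions over prime fields are treated in Ref.~\cite{iosevich2017}, and tiles and spectral sets in the groups $G$ considered here are studied in Refs.~\cite{fallon2021,zhou2025}.

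Theorem~\ref{thm_pq} cannot be extended to any $d$ divisible by the square of a prime $p$. The subgroup generated by $(p,0)$ and $(0,d/p)$ has the window $p^{-1/2}\sum_{c=0}^{p-1}\ket{c}$. It contains all elements of order $p$, so it is not F equivalent.

We have not settled square-free $d$ with three or more prime factors, where a new difficulty appears. Let $q$ and $r$ be distinct odd primes. Suppose that $\mathbb{C}^q$ contained orthonormal vectors $u,v$ such that the pairs $\{u,v\}$, $\{u\pm v\}$, and $\{u\pm iv\}$ were unbiased to the eigenbases of directions $M_1$, $M_2$, and $M_3$, respectively. Then $(\ket{0}u+\ket{1}v)/\sqrt2$ would be a common window for three subgroups $L_k+M_k$ with distinct $L_k$. Placing one of these subgroups over each point $(b,0)\in\mathbb{Z}_r^2$, and using all three, would give a set in dimension $2qr$ that has a window but is not F equivalent. An extension of Theorem~\ref{thm_pq} to three primes must therefore exclude such vectors.

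We have also not determined general LOCC distinguishability for $d=pq>6$. The protocol of Sec.~\ref{sec_six} gives a sufficient condition: for some direction in $G_p$ or $G_q$, every layer projects to an F-equivalent set of distinct GBSs in the other factor. Equations~(\ref{eq_N1})--(\ref{eq_N3}) hold in every dimension and may help to decide whether this condition is always necessary.

\end{document}
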